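\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bD}{\mathbf D}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Dyonic solutions in Nonlinear Electrodynamics and their causal completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-linear electrodynamics (NED) with $SO(2)$ duality symmetry can be reconstructed from its electrostatic solution. We solve the reconstruction problem without this symmetry, for an arbitrary family of spherically symmetric dyons whose fields span the electric-magnetic plane. Such a family belongs to a single causal NED, defined for all field strengths, if and only if one explicit algebraic inequality holds for every pair of its points. We give the Hamiltonian of the largest such theory, which inherits all duality symmetries of the family. This theory may have vanishing wave speeds. For finitely many dyons on compact radial intervals, the strict form of the inequality is necessary and sufficient for a smooth, strictly causal completion. As applications, we determine when Born--Infeld dyons with different maximal fields can coexist, and which sets of Coulomb fields force Maxwell theory. We also show that causality and a discrete duality group $\mathbb Z_{2n}$ fix the Hamiltonian from the electrostatic solution up to the optimal factor $\cos^2(\pi/2n)$. The $SO(2)$ uniqueness theorem for causal theories is the limit $n\to\infty$.
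\end{abstract}

\section{Introduction}

Non-linear electrodynamics (NED) started from an inverse problem. Born and Infeld wanted the field of a point charge to be bounded, and looked for a theory with this property \cite{BI}. The same logic is now common in the study of black holes, where one prescribes a solution and asks for the NED that sources it \cite{BFJS}, or that yields it by double copy \cite{PT,MS}.

One solution probes only a curve in the space of field invariants, so more input is needed to identify a theory. Mkrtchyan and Svazas \cite{MS} showed that $SO(2)$ duality symmetry \cite{BB,GR} provides it. They proved that the electrostatic solution fixes the Lagrangian as a formal power series in $\bE\cdot\bB$, and gave an algorithm for finding it. They also expected that, without duality, one needs dyons of all charge ratios.

Since then, causality \cite{SPL} has become a standard requirement on NED. Russo and Townsend used the Courant--Hilbert solution of the duality equation to characterize the causal $SO(2)$-invariant theories by inequalities on their electrostatic data \cite{RT1,RT2}. They also derived conditions that each individual dyon must obey in a general causal theory \cite{RT3}. Less is known about existence when there is no duality symmetry. Reverse engineering for dyons and two-invariant Lagrangians was listed as open in \cite{BJS}. Guzm\'an, Fathi and Villanueva \cite{GFV} found a criterion for completing a magnetic solution within a particular ansatz. The closest work is that of Guzm\'an \cite{G}. It expresses causality locally through the first and second derivatives of the dyon energy density, identifies the local freedom left by one charge ratio, and proves a rigidity theorem for Maxwell theory.

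These results do not decide whether several prescribed solutions, each acceptable by itself, belong to one causal theory. Our main result, statement (B) in Section \ref{Completion}, decides this for any number of solutions and any duality group. No ansatz or power series is used. The only obstruction involves two points at a time, and when it is absent the theory is given by an explicit formula.

The method adapts the interpolation of smooth convex functions by convex envelopes of paraboloids \cite{THG,ALM}. There, all paraboloids have the same prescribed curvature. Here the curvature varies with the data over a non-compact set, and Lorentz invariance fixes its determinant. We have to show that taking the envelope respects this constraint, and that the result extends to a Lorentz-invariant theory for non-parallel fields.

Section \ref{Sol} introduces the static solutions and the waves on them. In Section \ref{Reconstruction} we reconstruct the Hamiltonian from the set of all dyons. Section \ref{Completion} treats an arbitrary subset, and Section \ref{Examples} gives examples. Section \ref{Duality} deals with continuous and discrete duality and with the double copy. Section \ref{Conclusion} lists open problems. Appendix \ref{Local} relates our notion of causality to the usual one, and Appendix \ref{Smooth} constructs smooth completions.

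\section{Solutions in NED}\label{Sol}

We describe a NED by its Hamiltonian density $\cH(\bD,\bB)$. The fields $\bD,\bB$ are divergence-free and obey
\begin{align}
\partial_t\bD=\nabla\times\bH\,,\quad \partial_t\bB=-\nabla\times\bE\,,\qquad
\bE=\frac{\partial\cH}{\partial\bD}\,,\quad \bH=\frac{\partial\cH}{\partial\bB}\,.\label{eom}
\end{align}
Rotational invariance means that $\cH=\Phi(\Gamma)$, where $\Gamma\geq0$ is the Gram matrix of $\bD,\bB$. We define a symmetric matrix $M$ by $d\Phi=\frac12\tr(M\,d\Gamma)$, so that
\begin{align}
\Gamma=\begin{pmatrix}\bD^2&\bD\cdot\bB\\ \bD\cdot\bB&\bB^2\end{pmatrix},\qquad
\begin{pmatrix}\bE\\ \bH\end{pmatrix}=M\begin{pmatrix}\bD\\ \bB\end{pmatrix}.
\end{align}
Lorentz invariance is the condition $\bE\times\bH=\bD\times\bB$, or $\det M=1$ \cite{BB,RT3}. Let $\cM$ be the set of positive definite symmetric $2\times2$ matrices with unit determinant.

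We call a theory \emph{complete} if $\Phi$ is continuous on the whole cone $\Gamma\geq0$, is $C^1$ with $M\in\cM$ for $\Gamma>0$, and $M$ extends continuously to matrices $\Gamma$ of rank one. Maxwell and Born--Infeld theories are complete.

The inequality of arithmetic and geometric means gives
\begin{align}
\tfrac12\tr(M\Sigma)\geq\sqrt{\det\Sigma}\,,\qquad M\in\cM\,,\quad\Sigma\geq0\,.\label{AMGM}
\end{align}
For $\Sigma>0$, equality holds exactly when $M=\sqrt{\det\Sigma}\;\Sigma^{-1}$. Thus $\sqrt{\det\Sigma}$ is a minimum of linear functions, hence concave. In particular, a convex combination of matrices in $\cM$ has determinant at least one.

\subsection{Spherically symmetric static solutions}

We collect the radial components of the fields into the doublets $x=(D,B)$ and $y=(E,H)$. The dyon with charge $q=(q_e,q_m)$ is
\begin{align}
x=\frac{q}{r^2}\,,\qquad y=Mx=\nabla h(x)\,,\qquad h(x)\equiv\Phi(xx^T)\,.\label{dyon}
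\end{align}
We call $h$ the \emph{dyon function}. If the vacuum energy vanishes, the fields of a solution determine $h$ along it:
\begin{align}
h(q/r^2)=2\int_r^\infty q\cdot y(\rho)\,\frac{d\rho}{\rho^3}\,.\label{hint}
\end{align}
The same relations hold after coupling to Einstein gravity, with $r$ the areal radius \cite{RT3}. Our results therefore apply to charged black holes as well.

The fields also determine $M$. Write $x^\perp=(-x_2,x_1)$. For $x\cdot y>0$, the only element of $\cM$ that maps $x$ to $y$ is \cite{G}
\begin{align}
M(x,y)=\frac{yy^T+x^\perp x^{\perp T}}{x\cdot y}\,,\qquad M(x,y)^{-1}=M(y,x)\,.\label{Mxy}
\end{align}
Indeed, any other symmetric matrix mapping $x$ to $y$ differs from it by a term $c\,x^\perp x^{\perp T}$, which shifts the determinant by $c\,x\cdot y$. The same observation gives, for any $A>0$ and $x\neq0$,
\begin{align}
A=M(x,Ax)+\frac{\det A-1}{x\cdot Ax}\;x^\perp x^{\perp T}\,.\label{raise}
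\end{align}

A \emph{Maxwell paraboloid} is a function $Q(\xi)=\frac12\xi\cdot M\xi+W$ with constant $M\in\cM$ and $W$. It is the dyon function of Maxwell theory with some coupling constant, theta angle and vacuum energy. Its Legendre transform is $Q^*(\eta)=\frac12\eta\cdot M^{-1}\eta-W$. At each $x\neq0$, exactly one Maxwell paraboloid is tangent to $h$:
\begin{align}
Q_x(\xi)=\tfrac12\,\xi\cdot M(x,y)\,\xi+h(x)-\tfrac12\,x\cdot y\,,\qquad y=\nabla h(x)\,.
\end{align}

\subsection{Wave solutions}\label{Waves}

Take a constant background with $\bD,\bB$ along the third axis, and let $K=\nabla^2h(x)$. A perturbation $X_k=(\delta D_k,\delta B_k)$ changes $(E_k,H_k)$ by $MX_k$ for $k=1,2$, and by $KX_3$ for $k=3$. For a wave vector $(k_1,0,k_3)$, eliminating $X_1$ and $X_3$ from \eqref{eom} gives
\begin{align}
\omega^2X_2=\big(k_3^2+k_1^2\,\adj(K)\,M\big)X_2\,.
\end{align}
Since $\adj(K)M=\adj(M^{-1}K)$, the squared transverse speeds $v^2$ are the eigenvalues of $M^{-1}K$. The causality conditions $0<v^2\leq1$ of \cite{SPL} therefore take the form found in \cite{G}:
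\begin{align}
0<K\leq M\,.\label{local}
\end{align}

\section{Hamiltonian for a given dyon function}\label{Reconstruction}

\noindent\textbf{(A)} \emph{Let $h$ be even and continuous on $\mathbb R^2$, and $C^1$ with $x\cdot\nabla h>0$ for $x\neq0$. It is the dyon function of a complete theory if and only if}
\begin{align}
h(\xi)\leq Q_x(\xi)\qquad\text{for all $\xi$ and all $x\neq0$}\,.\label{touch}
\end{align}
\emph{The theory is unique, and its Hamiltonian is}
\begin{align}
\cH(\bD,\bB)=\max_{\bn\in\mathbb R^3,\ |\bn|\leq1}\Big[h(\bn\cdot\bD,\ \bn\cdot\bB)+\sqrt{1-\bn^2}\;|\bD\times\bB|\Big]\,.\label{Hn}
\end{align}

The condition $\det M=1$ is an eikonal equation of Lorentzian signature, and \eqref{Hn} is a formula of Hopf--Lax type \cite{Evans}. We use it in the form
\begin{align}
\Phi(\Gamma)=\max_{xx^T\leq\Gamma}\Big[h(x)+\sqrt{\det(\Gamma-xx^T)}\Big]\,.\label{HL}
\end{align}
To pass between the two, write $x=(\bn\cdot\bD,\bn\cdot\bB)$ with $\bn$ in the span of $\bD,\bB$. Then $xx^T\leq\Gamma$ means $|\bn|\leq1$, and $\det(\Gamma-xx^T)=(1-\bn^2)|\bD\times\bB|^2$. A component of $\bn$ normal to this span cannot increase the bracket in \eqref{Hn}.

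\subsection{Proof of uniqueness and necessity}

Let $\Phi$ be complete. Integrating \eqref{AMGM} along a segment, and using continuity at the boundary of the cone, we get
\begin{align}
\Phi(\Gamma+\Sigma)\geq\Phi(\Gamma)+\sqrt{\det\Sigma}\,,\qquad\Gamma,\Sigma\geq0\,.\label{super}
\end{align}
By Peano's theorem, a solution of $\dot\Gamma=M(\Gamma)^{-1}$ passes through every $\Gamma>0$. Along it, $\dot\Phi=1$. For $t>s$ put $\Sigma=\Gamma(t)-\Gamma(s)$ and $M_0=\sqrt{\det\Sigma}\,\Sigma^{-1}$. Then \eqref{super} and \eqref{AMGM} give
\begin{align}
t-s\geq\sqrt{\det\Sigma}=\int_s^t\tfrac12\tr(M_0M^{-1})\,dt'\geq t-s\,.
\end{align}
Equality forces $M=M_0$ throughout. So the solution is the straight line $\Gamma+tM^{-1}$, and it continues as long as it stays inside the cone. It exists for all $t>0$, and for some $t<0$ it reaches a boundary point $xx^T$. For this $x$ we have $\Phi(\Gamma)=h(x)+\sqrt{\det(\Gamma-xx^T)}$. Together with \eqref{super}, this proves \eqref{HL} and hence uniqueness.

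Now take any $\Gamma'\geq0$. For large $t$, \eqref{super} gives
\begin{align}
\Phi(\Gamma)+t&\geq\Phi(\Gamma')+\sqrt{\det(tM^{-1}+\Gamma-\Gamma')}\nonumber\\
&=\Phi(\Gamma')+t+\tfrac12\tr M(\Gamma-\Gamma')+O(1/t)\,.
\end{align}
Therefore $\Phi(\Gamma')\leq\Phi(\Gamma)+\frac12\tr M(\Gamma'-\Gamma)$. Setting $\Gamma'=\xi\xi^T$ and letting $\Gamma$ approach any matrix of rank one yields \eqref{touch}.

\subsection{Proof of existence}

Assume \eqref{touch} and define $\Phi$ by \eqref{HL}. It is continuous by \eqref{Hn}. Fix $\Gamma>0$, let $x$ be a maximizer, and put $\Sigma=\Gamma-xx^T$. The square root has infinite inward slope at $\det\Sigma=0$, so $\Sigma>0$. Define $M'=\sqrt{\det\Sigma}\,\Sigma^{-1}$ and $W=h(x)-\frac12x\cdot M'x$. We claim that
\begin{align}
h(\xi)\leq\tfrac12\,\xi\cdot M'\xi+W\qquad\text{for all }\xi\,.\label{claim}
\end{align}
If $x\neq0$, stationarity gives $\nabla h(x)=M'x$, and the claim is \eqref{touch}. If $x=0$, maximality gives $h(\xi)-h(0)\leq\frac12\xi\cdot M'\xi+O(|\xi|^4)$. By \eqref{touch}, $h(\sqrt t\,\xi)$ is an infimum of affine functions of $t$, so
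\begin{align}
t\mapsto h(\sqrt t\,\xi)\quad\text{is concave}\,.\label{radial}
\end{align}
Hence $h(\xi)-h(0)\leq[h(\sqrt t\,\xi)-h(0)]/t$ for $0<t\leq1$, and $t\to0$ gives the claim.

From \eqref{HL}, \eqref{claim} and \eqref{AMGM} we find, for $\Gamma'$ near $\Gamma$,
\begin{align}
h(x)+\sqrt{\det(\Gamma'-xx^T)}\leq\Phi(\Gamma')\leq\tfrac12\tr(M'\Gamma')+W\,,\label{squeeze}
\end{align}
with equalities at $\Gamma'=\Gamma$. Thus $\Phi$ is differentiable at $\Gamma$, with $M=M'\in\cM$. The upper bound holds for all $\Gamma'$, so $\Phi$ is concave and therefore $C^1$ inside the cone.

Finally, $h$ increases strictly along rays. For $\Gamma=x_0x_0^T\neq0$ the only maximizers are then $\pm x_0$, and $\Phi=h(x_0)$. As $\Gamma\to x_0x_0^T$, the maximizers accumulate only at $\pm x_0$, so $M\to M(x_0,\nabla h(x_0))$. This proves (A).

By \eqref{squeeze}, $\cH$ is an infimum of Maxwell Hamiltonians. Its Legendre transform in $\bD$ is the manifestly invariant Lagrangian
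\begin{align}
\cL(S,P)=\sup_{Q\geq h}\Big[\frac{S-M_{12}P}{M_{11}}-W\Big]\,,\qquad S=\tfrac12(\bE^2-\bB^2)\,,\quad P=\bE\cdot\bB\,,\label{Lag}
\end{align}
where $Q$ runs over Maxwell paraboloids with parameters $M,W$.

\subsection{Causal theories}

Where $h$ is $C^2$, \eqref{touch} implies $K\leq M$. The remaining condition, $v^2\geq0$, is convexity. We therefore call a theory \emph{causal} if it is complete and $h$ is convex. We call it \emph{strictly causal} if, in addition, $h$ is $C^1$ everywhere and is smooth with $0<K<M$ for $x\neq0$.

Our causal class is the natural closure of the usual one. Appendix \ref{Local} shows that every dyon function obeying \eqref{local} defines a causal theory. Appendix \ref{Smooth} shows that every causal $h$ is a locally uniform limit, together with its gradient, of strictly causal ones.

\section{Causal theory for a given family of solutions}\label{Completion}

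Suppose now that only some solutions are prescribed, or only parts of them. Each radius of each solution supplies a triple $(x_i,y_i,h_i)$ with $x_i\cdot y_i>0$. The index $i$ may run over any set. Define
\begin{align}
M_i=M(x_i,y_i)\,,\qquad W_i=h_i-\tfrac12\,x_i\cdot y_i\,,\qquad G_i=x_i\cdot y_i-h_i\,,
\end{align}
and let $Q_i$ be the Maxwell paraboloid with parameters $M_i,W_i$. A theory \emph{admits} the data if $h(x_i)=h_i$ and $\nabla h(x_i)=y_i$ for all $i$. A duality transformation is a matrix $g$ with $\det g=\pm1$, acting as $(x,y,h)\mapsto(gx,g^{-T}y,h)$.

\medskip
\noindent\textbf{(B)} \emph{Let the vectors $y_i$ span the plane. A causal theory admitting the data exists if and only if, for all $i$ and $j$,}
\begin{align}
\Delta_{ij}\equiv W_i+G_j-\frac{(x_i\cdot y_j)^2+(y_i^\perp\cdot y_j)^2}{2\,x_i\cdot y_i}\ \geq\ 0\,.\label{pair}
\end{align}
\emph{One such theory is given by \eqref{Hn} with the dyon function}
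\begin{align}
\hat h(x)=\inf_\lambda\Big[\frac12\,x\cdot\Big(\sum_i\lambda_iM_i^{-1}\Big)^{-1}x+\sum_i\lambda_iW_i\Big]\,,\label{hhat}
\end{align}
\emph{where $\lambda_i\geq0$, $\sum_i\lambda_i=1$, and finitely many $\lambda_i$ are non-zero. Its Hamiltonian is pointwise the largest among all causal theories admitting the data. It is invariant under every duality transformation that preserves the set of data.}
\medskip

It follows that a causal completion with a prescribed duality group exists exactly when the orbit of the data under that group obeys \eqref{pair}. A single electrostatic solution does not meet the spanning assumption, and is treated in Section \ref{Duality}.

\subsection{Causal completion: proof of necessity}

By \eqref{Mxy}, $\Delta_{ij}=G_j-Q_i^*(y_j)$. In a causal theory, $h$ lies above its tangent plane at $x_j$ and below its tangent paraboloid at $x_i$:
\begin{align}
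\xi\cdot y_j-G_j\leq h(\xi)\leq Q_i(\xi)\,.\label{sandwich}
\end{align}
The minimum over $\xi$ of the right side minus the left side is $\Delta_{ij}$. Hence $\Delta_{ij}\geq0$.

\subsection{Causal completion: proof of existence}

Assume \eqref{pair}, and write $N_\lambda=\sum\lambda_iM_i^{-1}$ and $W_\lambda=\sum\lambda_iW_i$.

We first check that $\hat h$ reproduces the data. For any $\lambda$ and $j$,
\begin{align}
\tfrac12\,x\cdot N_\lambda^{-1}x+W_\lambda&\geq x\cdot y_j-\tfrac12\,y_j\cdot N_\lambda y_j+W_\lambda\nonumber\\
&=x\cdot y_j-G_j+\sum_i\lambda_i\Delta_{ij}\,.
\end{align}
Thus $x\cdot y_j-G_j\leq\hat h(x)\leq Q_j(x)$, and $\hat h$ is finite. At $x=x_j$ both bounds have value $h_j$ and gradient $y_j$, so the same holds for $\hat h$.

The function $\hat h$ is even. It is convex because $\frac12x\cdot N^{-1}x+W$ is jointly convex in $(x,N,W)$ and the pairs $(N_\lambda,W_\lambda)$ form a convex set.

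The main step is \eqref{touch}. The paraboloids in \eqref{hhat} are not of Maxwell type, but their determinants deviate in one direction only: $\det N_\lambda^{-1}\leq1$. Fix $x$. By \eqref{raise}, we can increase $N_\lambda^{-1}$ to an element of $\cM$ without changing the value of the paraboloid at $x$. For $x=0$, any non-zero vector may be used in \eqref{raise}. A minimizing sequence in \eqref{hhat} therefore gives Maxwell paraboloids
\begin{align}
R_k(\xi)=\tfrac12\,\xi\cdot A_k\xi+w_k\ \geq\ \hat h(\xi)\,,\qquad R_k(x)\to\hat h(x)\,.
\end{align}
The constants are bounded, since $\hat h(0)\leq w_k\leq R_k(x)$. Moreover, $R_k(\xi)\geq\xi\cdot y_j-G_j$ for all $\xi$ implies
\begin{align}
\tfrac12\,y_j\cdot A_k^{-1}y_j\leq G_j+w_k\,.\label{compact}
\end{align}
Two independent vectors $y_j$ then bound the positive matrices $A_k^{-1}$. As $\det A_k=1$, the $A_k$ are bounded too. A subsequence of the $R_k$ converges to a Maxwell paraboloid $R\geq\hat h$ with $R(x)=\hat h(x)$.

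A convex function touched from above by a smooth one is differentiable at the point of contact. So $\hat h$ is differentiable everywhere, and hence $C^1$. For $x\neq0$ we get $x\cdot\nabla\hat h=x\cdot\nabla R>0$, and $R$ is the tangent paraboloid $Q_x$. By (A), $\hat h$ defines a complete theory, which is causal.

Let $h$ be any other causal dyon function admitting the data. The points $\xi_i=M_i^{-1}N_\lambda^{-1}x$ satisfy $\sum\lambda_i\xi_i=x$, so
\begin{align}
h(x)\leq\sum_i\lambda_iQ_i(\xi_i)=\tfrac12\,x\cdot N_\lambda^{-1}x+W_\lambda\,.
\end{align}
Thus $h\leq\hat h$, and \eqref{Hn} carries this order over to the Hamiltonians. A duality symmetry of the data permutes the causal theories admitting them, so it preserves the largest one. This proves (B).

\subsection{Weak fields and smoothness}

Suppose that the data consist of finitely many entire solutions, with $y(r)$ continuous, $r^2y\to q$ at infinity, and $h$ given by \eqref{hint}. Then \emph{the completion has the Maxwell limit} $\hat h=\frac12|x|^2+o(|x|^2)$.

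To see this, note that $Q_i\to\frac12|\xi|^2$ as $r\to\infty$, so $\hat h\leq\frac12|x|^2$. Also $W_i\geq\hat h(0)=0$. By \eqref{radial}, $W_i$ is non-increasing in $r$ along each solution. It vanishes only where $\hat h$ touches $\frac12|x|^2$, and there $M_i=1$. Given $\epsilon>0$, there is thus a $\delta>0$ such that $W_i<\delta$ implies $M_i^{-1}\leq1+\epsilon$. For $W_i\geq\delta$, we use \eqref{pair} with two independent $y_j$ to get $M_i^{-1}\leq CW_i$, with $C$ independent of $i$. In both cases $Q_i^*(\eta)\leq\frac12(1+\epsilon)|\eta|^2$ on a fixed neighbourhood of $\eta=0$. Since $\hat h(x)\geq x\cdot\eta-\sup_iQ_i^*(\eta)$, we obtain $\hat h\geq\frac12|x|^2/(1+\epsilon)$ for small $x$.

The function $\hat h$ need not be $C^2$, and its wave speeds may vanish. The next statement, proved in Appendix \ref{Smooth}, says when both defects can be removed without changing the data. A dot denotes $d/dr$.

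\medskip
\noindent\textbf{(C)} \emph{Let the data be finitely many smooth solutions, $x=q/r^2$ and $\dot h=y\cdot\dot x$, on compact intervals of $r>0$, with pairwise non-parallel charges. A strictly causal theory admitting them exists if and only if}
\begin{align}
\Delta_{ij}>0\ \ \text{for }i\neq j\,,\qquad \dot x\cdot\dot y>\dot y\cdot M(y,x)\,\dot y\ \ \text{along each solution}\,.\label{strict}
\end{align}
The second inequality is the infinitesimal form of the first.

\section{Compatible solutions: Examples}\label{Examples}

\subsection{One electric and one magnetic solution}

Prescribe an electric solution $y=(a'(D),0)$ and a magnetic solution $y=(0,b'(B))$, both Coulombic at large distances. We extend the energies $a,b$ as even functions. Causality requires that $a,b$ be convex. By \eqref{radial}, the ratios $\alpha=a'/D$ and $\beta=b'/B$ must also be positive and non-increasing in $|D|$ and $|B|$, hence at most one.

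\emph{Causality imposes no relation between these two solutions.} Indeed, $h=a(D)+b(B)$ is convex. At each point it is touched from above by a paraboloid with matrix $\diag(\alpha,\beta)$. Since $\alpha\beta\leq1$, \eqref{raise} gives \eqref{touch}.

\subsection{Born--Infeld dyons with different maximal fields}

For charges that are not orthogonal there is an obstruction. Choose any set of unit vectors $e_a$ that spans the charge plane, with mutual angles $\theta_{ab}$. Along $e_a$ prescribe the Born--Infeld dyon with maximal field $\mu_a$:
\begin{align}
y=x/\gamma\,,\qquad h=\mu_a^2(\gamma-1)\,,\qquad\gamma=\sqrt{1+|x|^2/\mu_a^2}\,.
\end{align}
\emph{These dyons belong to one causal theory if and only if}
\begin{align}
\mu_b\,|\cos\theta_{ab}|\leq\mu_a\qquad\text{for all }a,b\,.\label{BIcond}
\end{align}

Take $i$ on solution $a$ and $j$ on solution $b$. Put $\gamma=\gamma_i$, $u=1/\gamma_j$, $\psi(\gamma)=\gamma+\gamma^{-1}-2$ and $\kappa=\gamma\cos^2\theta_{ab}+\gamma^{-1}\sin^2\theta_{ab}$. Then
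\begin{align}
2\Delta_{ij}=\mu_a^2\,\psi(\gamma)+\mu_b^2\big[2(1-u)-\kappa(1-u^2)\big]\,.
\end{align}
For $\kappa\leq1$ the bracket is non-negative on $0<u<1$. For $\kappa>1$ its minimum is $-\psi(\kappa)$, at $u=1/\kappa$. So \eqref{pair} reads $\mu_a^2\psi(\gamma)\geq\mu_b^2\psi(\kappa)$ whenever $\kappa>1$. The limit $\gamma\to\infty$ gives \eqref{BIcond}. Conversely, $\psi$ is convex and increasing on $[1,\infty)$ with $\psi(1)=0$, and $\kappa\leq\gamma\cos^2\theta_{ab}+\sin^2\theta_{ab}$. Hence $\psi(\kappa)\leq\psi(\gamma)\cos^2\theta_{ab}$, and \eqref{BIcond} is sufficient.

\subsection{Exact Coulomb fields}

By (A), dyons with a dense set of charge directions determine a complete theory. For a strictly causal theory no smaller set does, since a small even bump can be added to $h$ in an omitted sector (compare \cite{GFV,G}). This confirms the expectation of \cite{MS}. Maxwell theory is more rigid.

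\emph{Prescribe the Coulomb field $y=q/r^2$ at all radii for a non-empty set of charges. Maxwell theory is the only causal completion if and only if the directions $\pm q$ leave no angular gap larger than $\pi/2$.}

Suppose that $M^{-1}$ has eigenvalues $\nu>1$ and $1/\nu$ at some point $i$ of the theory. Letting $r\to0$ on the Coulomb solutions in \eqref{pair} gives $e\cdot M^{-1}e\leq1$ for every charge direction $e$. This excludes an open arc of length $2\arctan\sqrt\nu>\pi/2$. If there is no such gap, then $M=1$ and $h=\frac12|x|^2$.

If there is such a gap, let $e_0$ bisect it, and choose $\nu>1$ so that the excluded arc fits inside it. Add one datum with $y_0=te_0$, $x_0=\nu te_0$ and $W_0>0$. Then $\Delta_{0j}\geq W_0$, while $\Delta_{j0}=\frac12(\nu-1)t^2-W_0$ is positive for large $t$. By (B), a causal completion different from Maxwell theory exists.

For $C^2$ Lagrangians, the case of two orthogonal charges follows from the affine-line theorem of \cite{G}, where it is also shown that one charge does not suffice.

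\section{Duality-symmetric completions}\label{Duality}

Let one electrostatic solution be given, with charge $q_e>0$, continuous $E(r)$ and $H=0$. Write its energy density \eqref{hint} as $a(D)$, so that $a(0)=0$, and put
\begin{align}
\alpha=a'(D)/D=r^2E(r)/q_e\,.
\end{align}

\subsection{Continuous duality}

\emph{A complete $SO(2)$-invariant theory with this solution exists if and only if $0<\alpha\leq1$ and $\alpha$ is non-decreasing in $r$. It is unique, and given by}
\begin{align}
\cH_{SO(2)}=\max_{0\leq t\leq1}\Big[a(t\sigma)+\sqrt{1-t^2}\;|\bD\times\bB|\Big]\,,\label{HSO2}
\end{align}
\emph{where $\sigma^2$ is the larger eigenvalue of $\Gamma$.}

The symmetry forces $h=a(|x|)$. Then $M=\diag(\alpha,1/\alpha)$ in the frame $(x,x^\perp)$, so $\alpha>0$. For $\xi\parallel x$, \eqref{touch} says that $a(\sqrt t)$ is concave, which is the monotonicity of $\alpha$. For $|\xi|=|x|$ it says that $\alpha\leq1$. Conversely, these two properties give $h(\xi)-h(x)\leq\frac12\alpha(|\xi|^2-|x|^2)\leq Q_x(\xi)-h(x)$. Statement (A) now applies.

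This replaces the formal series of \cite{MS} by a criterion for global existence. The theory is causal exactly when $E(r)$ is also non-increasing. In that case we recover the conditions of \cite{RT2}, with $v=0$ allowed, and \eqref{HSO2} is a variational form of their Courant--Hilbert Hamiltonian.

\subsection{Discrete duality}

A finite duality group does not fix the theory, but together with causality it confines the theory to a narrow range.

\medskip
\noindent\textbf{(D)} \emph{Let a causal theory with the given electrostatic solution be invariant under the duality rotation by $\pi/n$, with $n\geq2$. Then \eqref{HSO2} is a causal theory and, for all $\bD,\bB$,}
\begin{align}
\cos^2\!\frac{\pi}{2n}\ \cH_{SO(2)}\ \leq\ \cH\ \leq\ \frac{\cH_{SO(2)}}{\cos^2\frac{\pi}{2n}}\,.\label{Zn}
\end{align}
\emph{Neither constant can be improved.}
\medskip

Let $e_k$ be the $2n$ images of the electric direction, and $c=\cos(\pi/2n)$. Along each of them, $h(te_k)=a(t)$ and $\nabla h=a'(t)e_k$. The function $a$ is convex and $a(\sqrt t)$ is concave. Applying \eqref{touch} to $x=te_1$ and $\xi=te_2$ gives $\alpha\leq1$. So \eqref{HSO2} is causal.

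For any $x\neq0$, the nearest $e_k$ satisfies $x\cdot e_k\geq c|x|$. The tangent plane at $(x\cdot e_k)e_k$ gives $h(x)\geq a(c|x|)$. On the other hand, $x$ lies in the polygon with vertices $|x|e_k/c$, so $h(x)\leq a(|x|/c)$. Concavity of $a(\sqrt t)$ and $a(0)=0$ turn these bounds into
\begin{align}
c^2a(|x|)\leq h(x)\leq a(|x|)/c^2\,.
\end{align}
The second term in \eqref{Hn} is non-negative, and \eqref{Zn} follows.

For optimality, take $h=\frac12\epsilon\|x\|^2$, where the norm has the symmetries of the regular $2n$-gon and its square is smooth with positive Hessian for $x\neq0$. Homogeneity gives $Kx=\nabla h$, and $\det K<1$ for small $\epsilon$. By \eqref{raise}, $K\leq M$, so the theory is causal. The unit ball can approximate the polygon with its vertices, or with its edge midpoints, at the $e_k$. Halfway between two $e_k$, the ratio $h(x)/a(|x|)$ then approaches $c^{-2}$ or $c^2$, respectively.

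\subsection{Solitons and the double copy}

The solitons proposed in \cite{MS} as single copies of regular black holes have
\begin{align}
\alpha=\big[1+(r_0/r)^{(n+2)/m}\big]^{-m}\,,\qquad r_0,m,n>0\,.
\end{align}
This increases from $0$ to $1$. Each of them therefore belongs to a complete $SO(2)$-invariant theory, with the single-valued Hamiltonian \eqref{HSO2}. That theory is not causal: one polarization has $v^2=a''/\alpha<0$ in the core, where $E$ grows with $r$.

The asymptotically Minkowski double copies of \cite{MS} require $E(r)$ to change sign. Since $x\cdot y=x\cdot Mx>0$, no complete theory admits such a solution, with or without duality symmetry.

\section{Conclusions}\label{Conclusion}

We have shown that \emph{a family of spherically symmetric solutions, with fields spanning the electric-magnetic plane, belongs to a causal NED exactly when its points are compatible in pairs}, in the sense of \eqref{pair}. Equations \eqref{hhat} and \eqref{Hn} then give the theory for all fields. The role of duality symmetry is to enlarge the data. The group $SO(2)$ sweeps one solution over the whole charge plane, which explains the uniqueness found in \cite{MS}. A finite group leaves gaps, whose effect is bounded by \eqref{Zn}.

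Two questions of regularity remain open. Statement (C) gives smooth, strictly causal completions on compact radial intervals. For general entire solutions we have obtained only a $C^1$ dyon function, which smooth ones approximate. We have also not asked when the Lagrangian can be chosen analytic at $S=P=0$.

Finally, \eqref{Hn} shows that a complete theory is causal exactly when its energy is a convex function of $\bD$, $\bB$ and $\bD\times\bB$, treated as independent variables. This is the polyconvexity used by Serre to prove hyperbolicity of non-linear Maxwell systems \cite{Serre}. It would be interesting to apply it to the stability of the dyons constructed here.

\appendix

\section{Local causality conditions imply completeness}\label{Local}

Let $h$ be even and $C^1$ on $\mathbb R^2$, and $C^2$ with $0<K\leq M$ for $x\neq0$. Then $h$ is strictly convex and $x\cdot\nabla h>0$ for $x\neq0$. We show that \eqref{touch} holds.

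Define $\cL(E,B)=\sup_D[ED-h(D,B)]$. The asymptotic slope of a finite convex function in a given direction does not depend on the base point \cite{Rock}. So $\partial_Dh$ ranges over the same interval $|E|<E_{\max}\leq\infty$ for every $B$. On this strip $\cL$ is even and continuous, and it is $C^2$ away from the origin. It is therefore a function of $S+iP=\frac12(E+iB)^2$ on the convex region
\begin{align}
S+\sqrt{S^2+P^2}<E_{\max}^2\,.
\end{align}

The same transform takes $Q_x$ to the function $\cL_x=(S-M_{12}P)/M_{11}-W$, which is affine in $(S,P)$ and tangent to $\cL$ at the image of $x$. The transform reverses inequalities between functions. As $h_{DD}>0$ and $M_{11}>0$, it also reverses them between second-order Taylor polynomials. Thus $K\leq M$ says that $\cL-\cL_x$ has non-negative Hessian at the point of tangency. This is a critical point of $\cL-\cL_x$, so the same is true in the coordinates $(S,P)$.

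Hence $\cL(S,P)$ is convex along every segment that avoids the origin, and by continuity it is convex on the whole region. We conclude that $\cL\geq\cL_x$, and transforming back gives $h\leq Q_x$.

If $K<M$, then $\cL(S,P)$ is strictly convex and meets $\cL_x$ at one point only. In that case $Q_x$ touches $h$ only at $\pm x$.

\section{Smooth completions}\label{Smooth}

We first prove necessity in (C). Along a solution $\dot y=K\dot x$, so $K^{-1}>M^{-1}$ gives the second inequality in \eqref{strict}. If $\Delta_{ij}=0$, all three terms of \eqref{sandwich} agree at some $\xi$. Strict convexity gives $\xi=x_j$, and Appendix \ref{Local} gives $\xi=\pm x_i$. The charges are non-parallel, so $i=j$.

For sufficiency we construct the Legendre transform $f=h^*$. Suppose that $f$ is smooth, even and superlinear, that $\nabla^2f(0)>0$, and that
\begin{align}
\eta\cdot\nabla f>0\,,\qquad\nabla^2f>M(\eta,\nabla f)\qquad\text{for }\eta\neq0\,.\label{dual}
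\end{align}
Then $h=f^*$ is smooth with $0<K<M$, and is strictly causal by Appendix \ref{Local}.

Such functions can be produced as follows. Let $F$ be a convex function of a symmetric $2\times2$ matrix $Z$, with $dF=\frac12\tr(A\,dZ)$, $A>0$ and $\det A\geq1$. For $\epsilon>0$ put
\begin{align}
f_F(\eta)=F(\eta\eta^T)+\tfrac14\epsilon|\eta|^4\,.
\end{align}
Wherever $F$ is smooth, $\nabla f_F=A'\eta$ and $\nabla^2f_F\geq A'+2\epsilon\,\eta\eta^T$, where $A'=A+\epsilon|\eta|^2$. For $\eta\neq0$ we have $\det A'>1$, so \eqref{raise} shows that $f_F$ obeys \eqref{dual} there.

If $F$ is a maximum of affine functions $\frac12\tr(NZ)-W$ over a compact family with $N\in\cM$, its mollifications $F_\delta$ are smooth and convex. Their matrices $A$ are averages of elements of $\cM$, so $\det A\geq1$. Thus $f_{F_\delta}$ defines a strictly causal theory.

This already proves the approximation claimed in Section \ref{Reconstruction}. Given a causal $h$, choose a dense sequence of points $x_i\neq0$, and build $F$ from the first $k$ pairs $(M_i^{-1},W_i)$. As $\delta,\epsilon\to0$, the dyon function $f_{F_\delta}^*$ tends to $(\max_{i\leq k}Q_i^*)^*$, which lies between $h$ and $\min_{i\leq k}Q_i$. A diagonal sequence therefore converges to $h$ on a dense set. For differentiable convex functions this implies locally uniform convergence of the functions and of their gradients \cite{Rock}.

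Now assume \eqref{strict}. We use $s,t$ as parameters on the disjoint union of the solutions. Since $\dot G=x\cdot\dot y$,
\begin{align}
\partial_t\Delta_{st}=(x_t-M_s^{-1}y_t)\cdot\dot y_t\,,\qquad
\partial_t^2\Delta_{st}\big|_{s=t}=\dot x\cdot\dot y-\dot y\cdot M^{-1}\dot y\,.
\end{align}
On one solution, $\Delta_{st}/(s-t)^2$ is therefore smooth, and \eqref{strict} says that it is positive. Between different solutions, $\Delta_{st}$ itself is positive. By compactness, these properties survive a small extension of the intervals, and any small smooth change of the data that preserves $\dot G=x\cdot\dot y$. We extend the intervals slightly, keep $y$ fixed, and set
\begin{align}
\tilde x=x-\epsilon|y|^2y\,,\qquad\tilde G=G-\tfrac14\epsilon|y|^4
\end{align}
with $\epsilon$ small. From these data we form
\begin{align}
F(Z)=\max_s\big[\tfrac12\tr(\tilde M_s^{-1}Z)-\tilde W_s\big]\,,
\end{align}
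where $s$ runs over the extended intervals.

Let $t$ lie in an original interval. At $Z=y_ty_t^T$ the bracket equals $\tilde G_t-\tilde\Delta_{st}$. Its maximum is attained only at $s=t$, which is interior and non-degenerate. By the implicit function theorem, $F$ is smooth near $y_ty_t^T$. Hence $f_F$ is smooth and obeys \eqref{dual} on a neighbourhood $U\not\ni0$ of the curves $\pm y_t$, and
\begin{align}
f_F(y_t)=G_t\,,\qquad\nabla f_F(y_t)=x_t\,.\label{jets}
\end{align}

Choose an even cutoff $\chi$ with compact support in $U$, equal to one near these curves, and put
\begin{align}
f=\chi\,f_F+(1-\chi)\,f_{F_\delta}\,.
\end{align}
Outside the support of $\chi$, \eqref{dual} holds for every $\delta$. On the support, $f\to f_F$ in $C^2$ as $\delta\to0$, so \eqref{dual} holds there for small $\delta$. By \eqref{jets}, the strictly causal dyon function $h=f^*$ admits the original data. This proves (C).

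\end{document}
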